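\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=3cm]{geometry}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dvg}{\operatorname{div}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Location of spikes with electromagnetic field]
{A short proof of the spike location theorem for the Schr\"odinger equation with electromagnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the necessary conditions, due to Secchi and Squassina, for bound states of the three dimensional magnetic nonlinear Schr\"odinger equation to concentrate at a point. The proof uses no exponential decay, no uniqueness or structure theory for ground states, and no growth condition on the potentials. It also shows that the magnetic term in the necessary condition is always zero. The original assertions about energy concentration are false as printed. We give counterexamples, and prove these assertions under hypotheses which the original argument uses tacitly.
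\end{abstract}

\maketitle

\section{Introduction}

The standing waves of the nonlinear Schr\"odinger equation in an external electromagnetic field are described by the solutions $u\colon\R^3\to\C$ of
\begin{equation}
\label{problem}
\tag{$S_\eps$}
\left(\tfrac{\eps}{i}\nabla-A(x)\right)^2u+V(x)u=K(x)f(|u|^2)u .
\end{equation}
Here $\eps>0$ stands for the Planck constant, $A$ is the magnetic potential, and $V,K$ are positive scalar potentials. Solutions which develop a spike as $\eps\to0$ were constructed, for instance, in \cite{cs,ku}. Conversely, one may ask where a spike can sit. For $A=0$ the answer involves the critical points of the ground-energy function $\Sigma_r$, the least energy of the equation with frozen coefficients; see \cite{wang,wz,ss04}.

Secchi and Squassina \cite{ss05} treated the magnetic case. To a sequence of bound states they attach a set $\mathscr C$ of pointwise concentration points and a set $\mathscr E$ of energy-concentration points. Assuming that $A'$, $\nabla V$ and $\nabla K$ grow at most exponentially, their main theorem states that
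\begin{equation}
\label{printed}
\mathscr C\subset\mathfrak S^*,\qquad \mathscr E\subset\mathfrak S,
\qquad\text{and, if $f$ is a power,}\qquad
\mathscr C=\mathscr E\subset\mathfrak S=\mathfrak S_p .
\end{equation}
The sets $\mathfrak S^*$, $\mathfrak S$, $\mathfrak S_p$ consist of critical points in three senses, recalled in Section~\ref{sec:setting}. The proof in \cite{ss05} combines Schauder estimates, uniform exponential decay and a variational identity on the whole space. It then uses symmetrization to describe the complex ground states, the formulas of \cite{wz} for the one-sided derivatives of $\Sigma_r$, and a uniqueness theorem for the limiting equation.

Our aim is to replace these tools by three elementary observations.
\begin{itemize}
\item Either kind of concentration forces the norms of the rescaled solutions to converge, so that the solutions converge strongly.
\item The variational identity can then be used with one cut-off function, \emph{fixed in the original variables}. Every term passes to the limit, and the behaviour of the potentials at infinity plays no role.
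\item Every finite-energy solution of the limiting equation has zero momentum. This removes the magnetic term without any information on ground states.
\end{itemize}

Statement \eqref{printed} needs a correction. The set $\mathscr E$ is defined only through the limit of the energies, so it is a whole level set of $\Sigma_r$. We show in Proposition~\ref{counter} that each of the inclusions $\mathscr E\subset\mathfrak S$, $\mathscr E\subset\mathscr C$ and $\mathscr C\subset\mathscr E$ can fail, even for the cubic equation. Theorem~\ref{main} proves $\mathscr C\subset\mathfrak S^*$ and, for powers, $\mathscr C\subset\mathfrak S=\mathfrak S_p$, exactly as stated. It proves $\mathscr E\subset\mathfrak S$ at all points near which the solutions do not tend to zero, and it determines when each of the other two inclusions holds. The growth assumption is dropped throughout.

The closest argument known to us is in \cite[Section 2]{ss04}, for $A=0$ and potentials with bounded derivatives. There the necessary condition is deduced from the Pucci--Serrin identity \cite{ps} and from strong convergence, which is either assumed or obtained from exponential decay; the cut-off is removed before $\eps\to0$. The later version for systems in \cite{mps} keeps the exponential growth assumption. The individual devices used below are not new. Local Poho\v zaev identities are a standard tool for peak solutions \cite{cpy}, and local conservation of charge and momentum is used in the time-dependent problem in \cite{bf}. Confining uniform regularity estimates to the modulus follows \cite{dvs}. The fibering argument goes back to Nehari and is used for $\Sigma_r$ in \cite{rab,wz}. Recovering strong convergence from the energy level is classical, and appears in \cite{ss05} for powers.

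\medskip
\begin{center}\textbf{Notations}\end{center}
\begin{enumerate}
\item We regard $\C$ as the Euclidean plane, with $a\cdot b=\Re(a\bar b)$. Thus $a\cdot ia=0$.
\item $\langle x\mid y\rangle$ is the scalar product of $\R^3$, and $B_r(x)$ is the ball of radius $r$ about $x$.
\item Integrals are over $\R^3$ unless a domain is shown, and $\|\cdot\|_q$ is the $L^q(\R^3)$ norm.
\end{enumerate}

\section{Setting and Auxiliary Results}
\label{sec:setting}

Let $A\colon\R^3\to\R^3$ and $V,K\colon\R^3\to\R$ be of class $C^1$, with $V\ge V_0>0$ and $0<K\le K_0$. Let $f\colon[0,\infty)\to\R$ be continuous and increasing, with $f(0)=0$, and put $F(s)=\frac12\int_0^sf$. We assume that, for some $p\in(1,5)$ and $\vartheta>2$,
\begin{equation}
\label{hypf}
f(s)\le C\big(1+s^{\frac{p-1}2}\big),\qquad 0<\vartheta F(s)\le f(s)s\qquad(s>0).
\end{equation}
This covers the nonlinearities of \cite{ss05}, including the \emph{powers} $f(s)=\lambda s^{(p-1)/2}$, $\lambda>0$. Set
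$$
\|u\|_\eps^2=\int\left|\left(\tfrac\eps i\nabla-A\right)u\right|^2+V|u|^2,
\qquad
J_\eps(u)=\tfrac12\|u\|_\eps^2-\int KF(|u|^2),
$$
and let $\mathcal H^\eps_{A,V}$ be the completion of $C_c^\infty(\R^3,\C)$ under $\|\cdot\|_\eps$.

\begin{definition}
A \emph{sequence of bound states} is a sequence of weak solutions $u_h\in\mathcal H^{\eps_h}_{A,V}$ of $(S_{\eps_h})$ with $\eps_h\to0$ and $\sup_h\eps_h^{-3}\|u_h\|_{\eps_h}^2<\infty$.
\end{definition}

\subsection{The rescaled equation}

Fix $y\in\R^3$ and $\eps\ge0$, and write $D=\nabla-iA(y+\eps x)$. If $u$ solves \eqref{problem}, then $v(x)=u(y+\eps x)$ solves
\begin{equation}
\label{resc}
-D^2v+V(y+\eps x)v=K(y+\eps x)f(|v|^2)v .
\end{equation}
This is the Euler equation of $\int L(y+\eps x,v,\nabla v)\,dx$, where
$$
L(z,s,\xi)=\tfrac12|\xi-iA(z)s|^2+\tfrac12V(z)|s|^2-K(z)F(|s|^2).
$$
Along $v$ we have $\partial_{\xi_j}L=D_jv$ and
\begin{equation}
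\label{Lz}
\partial_{z_k}L=-\sum_j\partial_kA_j\,(D_jv\cdot iv)+\tfrac12\partial_kV\,|v|^2-\partial_kK\,F(|v|^2).
\end{equation}

We use three textbook facts. In the first two, $D=\nabla-ia$ with $a\in C^1(\R^3,\R^3)$, and $v\in H^1_{\rm loc}$.
\begin{itemize}
\item The diamagnetic inequality \cite[Theorem 7.21]{ll}: $|\nabla|v||\le|Dv|$ a.e.
\item Kato's inequality \cite[Lemma A]{kato}: if $D^2v\in L^1_{\rm loc}$, then $\Delta|v|\ge\frac{v}{|v|}\cdot D^2v$ in distributions, with $v/|v|=0$ where $v=0$.
\item Local boundedness \cite[Theorem 4.1]{hl}: if $0\le w\in H^1(B_2)$ satisfies $-\Delta w\le cw$ and $\|c\|_{L^q(B_2)}\le\Lambda$ with $q>3/2$, then $\sup_{B_1}w\le C(q,\Lambda)\|w\|_{L^2(B_2)}$.
\end{itemize}

\begin{lemma}
\label{basic}
Let $v\in H^1_{\rm loc}$ solve \eqref{resc} weakly, with $\int|Dv|^2+V(y+\eps x)|v|^2\le M$.
\begin{itemize}
\item[(i)] $v$ is continuous, belongs to $H^2_{\rm loc}$, and satisfies $|v(x)|\le C\|v\|_{L^2(B_2(x))}$ for all $x$, where $C$ depends only on $M,V_0,K_0,f$.
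\item[(ii)] For every $X\in C^1_c(\R^3,\R^3)$, with $L$ evaluated at $(y+\eps x,v,\nabla v)$,
\begin{equation}
\label{identity}
\eps\int\sum_kX_k\,\partial_{z_k}L=\int\sum_{j,k}\partial_jX_k\,(D_jv\cdot\partial_kv)-L\dvg X .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) The diamagnetic and Sobolev inequalities bound $\|v\|_6$. Hence $c=K_0f(|v|^2)$ is bounded in $L^q(B_2(x))$, uniformly in $x$, for $q=6/(p-1)>3/2$. Kato's inequality gives $-\Delta|v|\le c|v|$, and local boundedness gives the estimate. Now \eqref{resc} shows that $\Delta v\in L^2_{\rm loc}$, so $v\in H^2_{\rm loc}\subset C^0$.

(ii) The equation reads $\sum_j\partial_j(D_jv)=\partial_sL$. By the chain rule, in $L^1_{\rm loc}$,
$$
\partial_k[L]=\eps\,\partial_{z_k}L+\partial_sL\cdot\partial_kv+\sum_jD_jv\cdot\partial_j\partial_kv
=\eps\,\partial_{z_k}L+\sum_j\partial_j(D_jv\cdot\partial_kv).
$$
Multiply by $X_k$, sum over $k$ and integrate by parts.
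\end{proof}

\subsection{The ground-energy function}

For $z\in\R^3$ and $v,U\in H^1(\R^3,\C)$ put
$$
J_z(v)=\int L(z,v,\nabla v),\qquad
I_z(U)=\int\tfrac12|\nabla U|^2+\tfrac12V(z)|U|^2-K(z)F(|U|^2).
$$
Let $G_c(z)$ be the set of nonzero $H^1$ solutions of \eqref{resc} with $y=z$ and $\eps=0$. If $v\in G_c(z)$, then $U=e^{-i\langle A(z)\mid x\rangle}v$ satisfies $J_z(v)=I_z(U)$ and
\begin{equation}
\label{frozen}
-\Delta U+V(z)U=K(z)f(|U|^2)U .
\end{equation}

\begin{definition}
The \emph{ground-energy function} is $\Sigma_r(z)=\inf_{\mathcal N_z}I_z$, where $\mathcal N_z$ is the set of $w\in H^1(\R^3,\R)\setminus\{0\}$ with $I_z'(w)[w]=0$.
\end{definition}

If $f$ is a power, the substitution $w(x)=(V(z)/K(z))^{1/(p-1)}\tilde w(\sqrt{V(z)}\,x)$ reduces $I_z$ to a multiple of the functional with $V=K=1$. This gives
\begin{equation}
\label{explicit}
\Sigma_r=\sigma\,V^{\frac{5-p}{2p-2}}K^{-\frac2{p-1}},
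\end{equation}
with a constant $\sigma$ which is positive by the Sobolev inequality.

In the next lemma $v$ need not have least energy. The symbol $\nabla_zJ_z(v)$ denotes the gradient with respect to the parameter $z$, with $v$ held fixed.

\begin{lemma}
\label{limit}
Let $v\in G_c(z)$. Then:
\begin{itemize}
\item[(i)] $\nabla_zJ_z(v)=\frac12\nabla V(z)\int|v|^2-\nabla K(z)\int F(|v|^2)$;
\item[(ii)] if $f$ is a power, then
$$
4V(z)\,\nabla_zJ_z(v)=\big[(5-p)K(z)\nabla V(z)-4V(z)\nabla K(z)\big]\int F(|v|^2);
$$
\item[(iii)] $\Sigma_r(z)\le J_z(v)$ and, as $\zeta\to z$,
$$
\Sigma_r(\zeta)\le J_z(v)+\langle\nabla_zJ_z(v)\mid\zeta-z\rangle+o(|\zeta-z|).
$$
\end{itemize}
\end{lemma}

\begin{proof}
Let $U$ be as in \eqref{frozen}. Take $X(x)=\psi(x/R)\,x$, where $\psi\in C_c^1(\R^3)$ equals $1$ near $0$. As $R\to\infty$, $\partial_jX_k\to\delta_{jk}$ pointwise and boundedly.

(i) Testing \eqref{frozen} with $iX_kU$ gives $\int\sum_j\partial_jX_k\,(\partial_jU\cdot iU)=0$. Letting $R\to\infty$, we find
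$$
\int D_kv\cdot iv=\int\partial_kU\cdot iU=0 .
$$
Now integrate \eqref{Lz}.

(ii) Identity \eqref{identity} for $U$, with $A=0$ and $\eps=0$, gives $\int|\nabla U|^2=3I_z(U)$ as $R\to\infty$. Testing \eqref{frozen} with $U$ gives $\int|\nabla U|^2+V(z)|U|^2=(p+1)K(z)\int F(|U|^2)$. Eliminating $\int|\nabla U|^2$, we obtain
$$
2V(z)\int|U|^2=(5-p)K(z)\int F(|U|^2),
$$
which we insert in (i).

(iii) For $w=U$ or $w=|U|$, the function
$$
\frac1t\frac{d}{dt}I_\zeta(tw)=\int|\nabla w|^2+V(\zeta)|w|^2-K(\zeta)\int f(t^2|w|^2)|w|^2
$$
is continuous in $(t,\zeta)$. As $t$ runs over $(0,\infty)$ it decreases strictly\footnote{This holds even if $f$ is only nondecreasing. The continuous function $|w|\in L^2$ takes all small positive values. Equality at $t_1<t_2$ would therefore give $f(t_1^2s)=f(t_2^2s)$ for all small $s$. By iteration $f=0$ near $0$, contrary to \eqref{hypf}.} from a positive value to $-\infty$, since \eqref{hypf} implies $f(s)\to\infty$ as $s\to\infty$. So it has a unique zero, which depends continuously on $\zeta$ and maximizes $t\mapsto I_\zeta(tw)$. Call this zero $t_\zeta$ for $w=U$ and $s_\zeta$ for $w=|U|$. Then $t_z=1$ and $s_\zeta|U|\in\mathcal N_\zeta$. Since $|\nabla|U||\le|\nabla U|$,
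$$
\Sigma_r(\zeta)\le I_\zeta(s_\zeta|U|)\le I_\zeta(s_\zeta U)\le I_\zeta(t_\zeta U)\le I_z(U)+(I_\zeta-I_z)(t_\zeta U).
$$
The last term is
$$
\tfrac12\big(V(\zeta)-V(z)\big)\int|t_\zeta U|^2-\big(K(\zeta)-K(z)\big)\int F(|t_\zeta U|^2).
$$
It vanishes at $\zeta=z$. By (i) and $t_\zeta\to1$, it equals $\langle\nabla_zJ_z(v)\mid\zeta-z\rangle+o(|\zeta-z|)$.
\end{proof}

\subsection{Generalized critical points}

We now recall the three sets in \eqref{printed}.

\begin{definition}
$\mathfrak S$ is the set of points $z$ at which $0$ lies in the Clarke subdifferential \cite{clarke} of $\Sigma_r$, that is,
$$
\Sigma_r^0(z;w):=\limsup_{\zeta\to z,\ \tau\to0^+}\frac{\Sigma_r(\zeta+\tau w)-\Sigma_r(\zeta)}{\tau}\ge0
\qquad\text{for all }w\in\R^3 .
$$
$\mathfrak S^*$ is the set of points $z$ such that\footnote{In \cite{ss05} this is written as $0\in\partial\Gamma_z^-(0)\cap\partial\Gamma_z^+(0)$, and $\Gamma_z^+$ is displayed once as the infimum and once as its negative. We use the second form, which is the convex one and agrees with \cite{ss04}.}
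$$
\inf_{v\in G_c(z)}\langle\nabla_zJ_z(v)\mid w\rangle\le0\le\sup_{v\in G_c(z)}\langle\nabla_zJ_z(v)\mid w\rangle
\qquad\text{for all }w\in\R^3 .
$$
Finally, $\mathfrak S_p=\{z:(5-p)K(z)\nabla V(z)=4V(z)\nabla K(z)\}$.
\end{definition}

For a power, $\Sigma_r$ is $C^1$ by \eqref{explicit}, so $\Sigma_r^0(z;w)=\langle\nabla\Sigma_r(z)\mid w\rangle$. Taking the logarithmic derivative of \eqref{explicit}, we get
\begin{equation}
\label{SSp}
\mathfrak S=\{\nabla\Sigma_r=0\}=\mathfrak S_p .
\end{equation}

\subsection{Concentration of bound states}

The sets $\mathscr C$ and $\mathscr E$ below are those of \cite{ss05}. The set $\mathscr P$ records where the sequence has a spike at all.

\begin{definition}
Let $(u_h)$ be a sequence of bound states and $z_0\in\R^3$.
\begin{itemize}
\item[(i)] $z_0\in\mathscr C$ if $\inf_h|u_h(z_0)|>0$ and, for each $\eta>0$, there are $\rho,h_0$ such that $|u_h(x)|\le\eta$ whenever $h\ge h_0$ and $|x-z_0|\ge\eps_h\rho$.
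\item[(ii)] $z_0\in\mathscr E$ if $\eps_h^{-3}J_{\eps_h}(u_h)\to\Sigma_r(z_0)$.
\item[(iii)] $z_0\in\mathscr P$ if $\limsup_h|u_h(x_h)|>0$ for some sequence $x_h\to z_0$.
\end{itemize}
A \emph{profile} at $z_0$ is an $L^2_{\rm loc}$ limit of a subsequence of $u_h(z_0+\eps_h\,\cdot)$.
\end{definition}

Clearly $\mathscr C\subset\mathscr P$, and $\mathscr C$ has at most one point. The following examples satisfy all the assumptions of \cite{ss05}. They are not used in the proof of the main result.

\begin{proposition}
\label{counter}
Let $A=0$, $K=1$ and $f(s)=s$.
\begin{itemize}
\item[(i)] For $V=1$ there is a sequence of bound states with $\mathscr C\not\subset\mathscr E$.
\item[(ii)] For $V=1+|x|^2$ there is a sequence of bound states with $\mathscr E\not\subset\mathfrak S$ and $\mathscr E\not\subset\mathscr C$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) The equation $-\Delta U+U=U^3$ has real $H^1$ solutions of arbitrarily large energy \cite{bl}. Choose one with energy above the constant $\Sigma_r$, translated so that $U(0)\ne0$. It tends to zero at infinity by Lemma~\ref{basic}(i). For $u_h=U(\cdot/\eps_h)$ we have $\mathscr C=\{0\}$ and $\mathscr E=\emptyset$.

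(ii) Put $q_\eps(v)=\int|\nabla v|^2+(1+\eps^2|x|^2)v^2$ and $S=\inf_{v\ne0}q_0(v)/\|v\|_4^2$. Then $\Sigma_r(z)=\frac14S^2\sqrt{1+|z|^2}$ and $\mathfrak S=\{0\}$. For $0<\eps\le1$, let $m_\eps$ be the infimum of $q_\eps$ over the real functions which are odd in $x_1$ and have $\|v\|_4=1$. It is attained, because the form domain of $q_\eps$ embeds compactly in $L^4$. Restricting a minimizer to $\{x_1>0\}$ shows that $m_\eps\ge\sqrt2\,S$. As $m_\eps$ is monotone in $\eps$, it tends to some finite $m\ge\sqrt2\,S$ when $\eps\to0$.

Let $v_\eps$ be $\sqrt{m_\eps}$ times a minimizer. It solves $-\Delta v+(1+\eps^2|x|^2)v=v^3$, since even test functions contribute nothing, and $q_\eps(v_\eps)=m_\eps^2$. Thus $u_h=v_{\eps_h}(\cdot/\eps_h)$ is a sequence of bound states with $\eps_h^{-3}J_{\eps_h}(u_h)\to m^2/4$. Hence $\mathscr E=\{z:\sqrt{1+|z|^2}=m^2/S^2\}$ is a sphere of radius at least $\sqrt3$.
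\end{proof}

\section{The Main Result}

\begin{theorem}
\label{main}
Let $(u_h)$ be a sequence of bound states.
\begin{itemize}
\item[(a)] $\mathscr C\subset\mathfrak S^*$ and $\mathscr E\cap\mathscr P\subset\mathfrak S$.
\item[(b)] If $f$ is a power, then $\mathscr C\cup(\mathscr E\cap\mathscr P)\subset\mathfrak S=\mathfrak S_p$.
\item[(c)] A point $z_0\in\mathscr E$ belongs to $\mathscr C$ if and only if $\inf_h|u_h(z_0)|>0$. A point $z_0\in\mathscr C$ belongs to $\mathscr E$ if and only if every profile $v$ at $z_0$ satisfies $J_{z_0}(v)=\Sigma_r(z_0)$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $z_0\in\mathscr C\cup(\mathscr E\cap\mathscr P)$. Along a subsequence there are points $x_h\to z_0$ with $|u_h(x_h)|\ge\varrho>0$. We take $x_h=z_0$ whenever $\inf_h|u_h(z_0)|>0$, in particular when $z_0\in\mathscr C$. For a coefficient $c$ write $c_h(x)=c(x_h+\eps_hx)$, and set
$$
v_h(x)=u_h(x_h+\eps_hx),\qquad W_h=\big(\nabla v_h-iA_hv_h,\ \sqrt{V_h}\,v_h\big).
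$$
Then $v_h$ solves \eqref{resc} with $y=x_h$, $\eps=\eps_h$, and $\|W_h\|_2^2=\eps_h^{-3}\|u_h\|^2_{\eps_h}$ is bounded. We shall use the following consequence of dominated convergence, for $r=1,2$:
\begin{equation}
\label{mult}
\text{if $g_h\to g$ in $L^r$ and $c$ is bounded and continuous, then $c_hg_h\to c(z_0)g$ in $L^r$.}
\end{equation}

\smallskip\noindent
\textbf{Step I. The weak limit.}
The sequence $(v_h)$ is bounded in $L^2$, in $H^1_{\rm loc}$ and, by Lemma~\ref{basic}(i), in $L^\infty$. A subsequence converges to some $v$ weakly in $H^1_{\rm loc}$, strongly in $L^2_{\rm loc}$ and a.e. The coefficients converge locally uniformly, so
$$
W_h\rightharpoonup W=\big(\nabla v-iA(z_0)v,\ \sqrt{V(z_0)}\,v\big)\quad\text{in }L^2,
$$
and $v\in H^1$ solves \eqref{resc} with $y=z_0$, $\eps=0$. Moreover $\varrho\le|v_h(0)|\le C\|v_h\|_{L^2(B_2(0))}$, so $v\neq0$. Thus $v\in G_c(z_0)$. Testing each equation with its own solution gives
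\begin{equation}
\label{nehari}
\|W_h\|_2^2=\int K_hf(|v_h|^2)|v_h|^2,\qquad \|W\|_2^2=\int K(z_0)f(|v|^2)|v|^2 .
\end{equation}

\smallskip\noindent
\textbf{Step II. The convergence is strong.}
We claim that $\limsup_h\|W_h\|_2\le\|W\|_2$.

Suppose that $z_0\in\mathscr C$. Given $\eta>0$, we have $|v_h|\le\eta$ outside a fixed ball for all large $h$. Use dominated convergence inside that ball, and $f(|v_h|^2)\le f(\eta^2)$ outside it. Then \eqref{nehari} yields
$$
\limsup_h\|W_h\|_2^2\le\|W\|_2^2+K_0f(\eta^2)\sup_h\|v_h\|_2^2,
$$
and we let $\eta\to0$.

Suppose instead that $z_0\in\mathscr E$. Put $\kappa=\frac12-\frac1\vartheta>0$ and $H(s)=\frac1\vartheta f(s)s-F(s)\ge0$. By \eqref{nehari}, we have $\eps_h^{-3}J_{\eps_h}(u_h)=\kappa\|W_h\|_2^2+\int K_hH(|v_h|^2)$, and likewise for $v$. Fatou's lemma and Lemma~\ref{limit}(iii) give
$$
\kappa\limsup_h\|W_h\|_2^2+\int K(z_0)H(|v|^2)\le\Sigma_r(z_0)\le J_{z_0}(v)=\kappa\|W\|_2^2+\int K(z_0)H(|v|^2).
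$$
This proves the claim.

Hence $W_h\to W$ in $L^2$, and \eqref{mult} with $c=V^{-1/2}$ gives $v_h\to v$ in $L^2$. Recall that $(v_h)$ is bounded in $L^\infty$ and that $F$ is locally Lipschitz. Writing $D=\nabla-iA_h$, we conclude that the densities
\begin{equation}
\label{dens}
D_jv_h\cdot D_kv_h,\qquad D_jv_h\cdot iv_h,\qquad|v_h|^2,\qquad F(|v_h|^2)
\end{equation}
converge in $L^1(\R^3)$ to the corresponding densities of $v$. In particular,
\begin{equation}
\label{energy}
\eps_h^{-3}J_{\eps_h}(u_h)\to J_{z_0}(v).
\end{equation}

\smallskip\noindent
\textbf{Step III. The necessary condition.}
Fix $\chi\in C^1_c(\R^3)$ equal to $1$ near $z_0$. Apply \eqref{identity} to $v_h$ with $X=\chi_he_k$, where $e_k$ is the $k$-th coordinate vector. Since $\partial_j(\chi_h)=\eps_h(\partial_j\chi)_h$, the factor $\eps_h$ cancels:
$$
\int\chi_h\,\partial_{z_k}L=\int\sum_j(\partial_j\chi)_h\,(D_jv_h\cdot\partial_kv_h)-(\partial_k\chi)_h\,L .
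$$
Substitute \eqref{Lz} and $\partial_kv_h=D_kv_h+i(A_k)_hv_h$. Every term is then one of the densities \eqref{dens} multiplied by some $c_h$, with $c$ continuous and compactly supported. By \eqref{mult}, $c_h$ is replaced by $c(z_0)$ in the limit. As $\chi(z_0)=1$ and $\nabla\chi(z_0)=0$, we obtain
\begin{equation}
\label{balance}
\nabla_zJ_z(v)\big|_{z=z_0}=0 .
\end{equation}

\smallskip\noindent
\textbf{Step IV. Conclusion.}
Since $v\in G_c(z_0)$, \eqref{balance} gives $z_0\in\mathfrak S^*$. If $z_0\in\mathscr E$, then $J_{z_0}(v)=\Sigma_r(z_0)$ by \eqref{energy}. Lemma~\ref{limit}(iii) and \eqref{balance} then give $\Sigma_r(\zeta)\le\Sigma_r(z_0)+o(|\zeta-z_0|)$. Choosing $\zeta=z_0-\tau w$, we get
$$
\Sigma_r^0(z_0;w)\ge\limsup_{\tau\to0^+}\frac{\Sigma_r(z_0)-\Sigma_r(z_0-\tau w)}{\tau}\ge0
$$
for every $w$, so $z_0\in\mathfrak S$. This proves (a). Assertion (b) follows from \eqref{balance}, Lemma~\ref{limit}(ii) and \eqref{SSp}.

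For (c), let $z_0\in\mathscr C\cup\mathscr E$ satisfy $\inf_h|u_h(z_0)|>0$; by definition, this condition is necessary for $z_0\in\mathscr C$. Steps I and II apply to every subsequence, with $x_h=z_0$. So $(v_h)$ is relatively compact in $L^2(\R^3)$, and its $L^2$ tails are uniformly small. By Lemma~\ref{basic}(i), $v_h(x)\to0$ as $|x|\to\infty$, uniformly in $h$; that is, $z_0\in\mathscr C$. Finally, by \eqref{energy}, the cluster values of $\eps_h^{-3}J_{\eps_h}(u_h)$ are exactly the energies $J_{z_0}(v)$ of the profiles at $z_0$. This gives the second equivalence.
\end{proof}

The necessary condition for pointwise concentration in \cite{ss05} contains a term involving $A'$. By \eqref{balance} and Lemma~\ref{limit}(i), that term is always zero.

\begin{corollary}
For every $z_0\in\mathscr C\cup(\mathscr E\cap\mathscr P)$ there is a nonzero solution $U\in H^1(\R^3,\C)$ of \eqref{frozen}, with $z=z_0$, such that
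$$
\nabla V(z_0)\int\frac{|U|^2}{2}=\nabla K(z_0)\int F(|U|^2).
$$
This condition does not involve $A$. If $K$ is constant, then $\nabla V(z_0)=0$.
\end{corollary}

\begin{remark}
The extra hypotheses in Theorem~\ref{main} are implicit in \cite{ss05}. The proof of $\mathscr E\subset\mathfrak S$ there uses the nonzero profile constructed for $z_0\in\mathscr C$. It therefore covers $\mathscr E\cap\mathscr C$, which is contained in $\mathscr E\cap\mathscr P$. The related results in \cite{ss04,mps} do require localization in addition to convergence of the energy. The proof of $\mathscr E\subset\mathscr C$ in \cite{ss05} scales a weak limit onto $\mathcal N_{z_0}$, which requires that limit to be nonzero.

The proof of $\mathscr C\subset\mathscr E$ there takes the profile to be a phase factor times the positive ground state. Whenever this is so, for instance for positive solutions with $A=0$ and $f$ a power \cite{kwong}, Theorem~\ref{main}(c) gives
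$$
\mathscr C=\big\{z\in\mathscr E:\ \inf_h|u_h(z)|>0\big\}.
$$
Theorem~\ref{main}(b) needs no such assumption, and applies to excited states as well.
\end{remark}

\end{document}
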